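\documentclass[10pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\DM}{\mathcal{DM}^\infty}
\newcommand{\Hd}{\mathcal{H}^{N-1}}
\newcommand{\into}{\int_\Omega}
\newcommand{\intb}{\int_{\partial\Omega}}

\begin{document}

\title[A short existence proof for a singular $1$-Laplace problem]{A short existence proof for the $1$-Laplace equation with gradient absorption, singular source and $L^1$ datum}
\author{Claude}
\date{Autonomous unpublished manuscript}

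\begin{abstract}
We give a short proof of the theorem of Balducci, Oliva and Petitta on the existence of a finite energy solution to
\[
\begin{cases}
-\Delta_1u+g(u)|Du|=h(u)f&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega,
\end{cases}
\]
where $g$ is positive, $h$ may blow up at the origin and $0<f\in L^1(\Omega)$. The approximate solutions come from a direct minimization. In the limit we keep only a conservation law and one scalar inequality. A single use of the Green formula then gives the equation, the absence of jumps, the identification of the vector field and the boundary condition.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note is concerned with nonnegative solutions of the Dirichlet problem
\begin{equation}\label{pb}
\begin{cases}
-\Delta_1u+g(u)|Du|=h(u)f&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega,
\end{cases}
\end{equation}
in a bounded open set $\Omega\subset\R^N$, $N\ge2$, with Lipschitz boundary, where $\Delta_1u=\diver(Du/|Du|)$. The function $g$ is continuous, positive and bounded away from zero at infinity. The function $h$ is continuous, bounded at infinity, and may behave like $s^{-\gamma}$, $\gamma\le1$, near the origin. Neither is assumed to be monotone.

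\medskip

Balducci, Oliva and Petitta proved in \cite[Theorem 4.4]{BOP} that, if $g$ is bounded, then for every positive $f\in L^1(\Omega)$ problem \eqref{pb} has a solution $u\in BV(\Omega)$ with no jump part and with zero trace. Our purpose is to give a short and self-contained proof of this theorem.

\medskip

For $g\equiv h\equiv1$, the equation in \eqref{pb} is an inhomogeneous version of the level set equation for the inverse mean curvature flow \cite{HI}. It was solved by Maz\'on and Segura de Le\'on \cite{MS} for data in $L^q(\Omega)$, $q>N$, and by Latorre and Segura de Le\'on for data in $L^{N,\infty}(\Omega)$ \cite{LS1} and in $L^1(\Omega)$ \cite{LS2}. After \cite{BOP}, Balducci \cite{Bal} treated a singular $g$ and $f\in L^N(\Omega)$, using the theorem above to solve his approximating problems. The introduction of \cite{MOP} reports a further extension, in which $g$ is merely integrable near the origin and the growth of $h$ there is unrestricted; we know this result only through that account.

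\medskip

The proof in \cite{BOP} has two parts. The first is an existence theory for the analogous problem with $p>1$, based on a fixed point argument, the strong convergence of truncations and the equi-integrability of the gradient term. In the second, one lets $p\to1^+$. Jumps are excluded by means of a modified pairing and of normal traces on rectifiable hypersurfaces. Two more passages to the limit identify the vector field $z$ representing $Du/|Du|$ and give the boundary condition.

\medskip

We proceed as follows. In terms of $v=\int_0^ug$ and $F=h(u)f$, the equation reads $-\diver z+|Dv|=F$. Multiplying it formally by $e^{-v}$ and by $1-e^{-v}$, one is led to
\begin{equation}\label{two}
-\diver(e^{-v}z)=e^{-v}F,
\qquad
\into|Dv|+\intb v\le\into(1-e^{-v})F .
\end{equation}
Both relations survive a weak limit, since the first is linear in $z$ and the second needs only lower semicontinuity. The main point, Proposition \ref{criterion}, is that nothing else has to be checked. If $|z|\le1$, the first relation and the Green formula give the inequality opposite to the second, and all the required properties of $(v,z)$ are the conditions for equality.

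As for the approximate solutions, a change of unknown turns the first relation in \eqref{two}, written for $p>1$, into an Euler--Lagrange equation. If the nonlinearity is cut off at a finite height, the corresponding functional has a bounded potential and can be minimized for any $f\in L^1(\Omega)$. Thus there is a single limit to take, and the only convergence of gradients that we need is the weak one.

\medskip

Several ingredients are borrowed. The change of unknown is that of Kazdan and Kramer \cite{KK}. It was used by Moser \cite{Mo} for the inverse mean curvature flow, and in \cite{FGRU} to treat natural growth terms by variational methods. The conservation law in \eqref{two} and the comparison of $|De^{-v}|$ with $e^{-v}|Dv|$ belong to the circle of ideas of \cite{MS,LS1,LS2}; the closest argument to our \eqref{chain} is in \cite[Lemma 4.7]{BOP}. In \cite{LS2,BOP} the boundary condition is obtained by comparing an energy inequality with the Green formula, once the other properties of the solution are known. The cut-off near $\{v=0\}$ in Lemma \ref{lem:law} is also as in \cite{BOP}. What we add is the variational approximation for \eqref{pb} and the observation that \eqref{two} yields all the properties at once. No result of these papers on problem \eqref{pb} is used.

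\medskip

The note is organized as follows. Section \ref{sec:tools} recalls standard facts on $BV$ functions and pairings, and proves that \eqref{two} is sufficient. In Section \ref{sec:approx} we solve the approximating problems. The existence theorem is stated and proved in Section \ref{sec:main}. Section \ref{sec:ext}, which is not needed for that proof, adapts the argument to stronger singularities and to a function $g$ with zeros.

\section{Notation and basic tools}\label{sec:tools}

Unless a measure is displayed, integrals over $\Omega$ are taken with respect to the Lebesgue measure and integrals over $\partial\Omega$ with respect to $\Hd$. We write $T_k(s)=\min\{s,k\}$ for $s\ge0$, and we do not relabel subsequences.

\subsection{Functions of bounded variation}

The following facts can be found in \cite[Chapter 3]{AFP}. For $v\in BV(\Omega)$, the norm
\[
\|v\|_{BV}:=\into|Dv|+\intb|v|
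\]
is the total variation in $\R^N$ of the extension of $v$ by zero. A sequence bounded in this norm has a subsequence converging in $L^1(\Omega)$ and a.e.\ to a $BV$ function, and the norm is lower semicontinuous under this convergence.

At $\Hd$-a.e.\ point of $\Omega$, either $v$ has a finite Lebesgue value $v^*$, or it has two distinct finite one-sided limits $v^\pm$. The points of the second kind form the jump set $J_v$, on which $v^*:=(v^++v^-)/2$. The measure $|Dv|$ vanishes on $\Hd$-null sets, and $D^jv=0$ means that $\Hd(J_v)=0$.

If $\Psi$ is Lipschitz, then $\Psi(v)\in BV(\Omega)$, and its trace, Lebesgue values and one-sided limits are the images under $\Psi$ of those of $v$. By the chain rule \cite[Theorem 3.99]{AFP},
\begin{equation}\label{cr}
|D\Psi(v)|=|\Psi'(v^*)|\,|Dv|\ \text{ on }\Omega\setminus J_v,
\qquad
|D\Psi(v)|=|\Psi(v^+)-\Psi(v^-)|\,\Hd\ \text{ on }J_v .
\end{equation}
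The first formula is meaningful because $|Dv|$ does not charge $\{v^*\in Z\}\setminus J_v$ when $Z\subset\R$ is Lebesgue negligible.

\subsection{Pairings and the Green formula}

Let $\DM(\Omega)$ be the space of fields $z\in L^\infty(\Omega)^N$ whose divergence is a finite measure on $\Omega$, and $\DM_{\rm loc}(\Omega)$ its local version. We use the basic facts of the theory of Anzellotti \cite{An}, in the form given in \cite{CF,C,MST}. Let $z\in\DM(\Omega)$ with $|z|\le1$ a.e. Then $\diver z$ vanishes on $\Hd$-null sets. For $\phi\in BV(\Omega)\cap L^\infty(\Omega)$, the distribution
\begin{equation}\label{pair}
(z,D\phi):=\diver(\phi z)-\phi^*\diver z
\end{equation}
is a measure, and
\begin{equation}\label{bound}
|(z,D\phi)|\le|D\phi| .
\end{equation}
Finally, $z$ has a normal trace $[z,\nu]\in L^\infty(\partial\Omega)$ with $|[z,\nu]|\le1$, and
\begin{equation}\label{green}
\into\phi^*\diver z+\into(z,D\phi)=\intb\phi\,[z,\nu].
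\end{equation}

\subsection{A criterion for being a solution}

\begin{proposition}\label{criterion}
Let $0\le v\in BV(\Omega)$, $w:=e^{-v}$, $F\in L^1(\Omega)$, and let $z\in\DM(\Omega)$ with $|z|\le1$ a.e. Assume that
\begin{equation}\label{law}
-\diver(wz)=wF\quad\text{in }\mathcal D'(\Omega)
\end{equation}
and
\begin{equation}\label{energy}
\into|Dv|+\intb v\le\into(1-w)F .
\end{equation}
Then $-\diver z+|Dv|=F$, $D^jv=0$, and $v=0$ $\Hd$-a.e.\ on $\partial\Omega$. Moreover,
\begin{equation}\label{beta}
(z,D\beta(v))=|D\beta(v)|
\end{equation}
for every nondecreasing Lipschitz function $\beta:[0,\infty)\to\R$ which is constant on a half-line.
\end{proposition}

\begin{proof}
Set $\mu:=\diver z+F$. We claim that, as measures,
\begin{equation}\label{chain}
w^*\mu=-(z,Dw)\le|Dw|\le w^*|Dv| .
\end{equation}
The equality follows from \eqref{law} and \eqref{pair}, and the first inequality from \eqref{bound}. By \eqref{cr}, the last inequality is an equality outside $J_v$. On $J_v$ it reads
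\[
\big|e^{-v^+}-e^{-v^-}\big|\le\frac{e^{-v^+}+e^{-v^-}}{2}\,|v^+-v^-| .
\]
This is the trapezoid inequality for the strictly convex function $e^{-s}$, and it is \emph{strict} at every point of $J_v$. So \eqref{chain} holds. Since $w^*>0$ $\Hd$-a.e., and both $\mu$ and $|Dv|$ vanish on $\Hd$-null sets, it implies $\mu\le|Dv|$.

Now take $\phi=1-w$ in \eqref{green}. We have $\diver z=\mu-F$ and $(z,D\phi)=w^*\mu$, whence
\[
\mu(\Omega)-\into(1-w)F=\intb(1-w)[z,\nu]\ge-\intb(1-e^{-v}).
\]
Together with \eqref{energy}, this gives
\[
\big(|Dv|-\mu\big)(\Omega)+\intb\big(v-1+e^{-v}\big)\le0 .
\]
The measure $|Dv|-\mu$ is nonnegative, and $s-1+e^{-s}>0$ for $s>0$. Therefore $\mu=|Dv|$, which is the equation, and $v=0$ on $\partial\Omega$. The two ends of \eqref{chain} now coincide, so both inequalities there are equalities. From the second we get $\Hd(J_v)=0$, and from the first $-(z,Dw)=|Dw|$.

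Finally, let $\beta$ be as in the statement. For small $c>0$ the bounded Lipschitz function $\alpha(s):=-e^{-s}-c\beta(s)$ is nondecreasing. Hence, by \eqref{cr} and the linearity of the pairing,
\[
|D\alpha(v)|+c\,|D\beta(v)|=|Dw|=-(z,Dw)=(z,D\alpha(v))+c\,(z,D\beta(v)).
\]
By \eqref{bound}, each term on the right is at most the corresponding term on the left. This forces \eqref{beta}.
\end{proof}

\section{The case $p>1$ by minimization}\label{sec:approx}

The next lemma solves $-\Delta_pv_n+|\nabla v_n|^p=H_n(v_n)f$, written in conservation form, when the nonlinearity vanishes at a finite height.

\begin{lemma}\label{lem:approx}
Let $n\ge1$ be an integer and $p=1+\frac1n$. Let $H_n:[0,n]\to[0,\infty)$ be continuous with $H_n(n)=0$, and let $0\le f\in L^1(\Omega)$. Then there is $v_n\in W^{1,p}_0(\Omega)$ with $0\le v_n\le n$ such that, setting
\[
w_n:=e^{-v_n},\qquad z_n:=|\nabla v_n|^{p-2}\nabla v_n,\qquad F_n:=H_n(v_n)f,
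\]
one has
\begin{equation}\label{EL}
\into w_nz_n\cdot\nabla\phi=\into w_nF_n\,\phi
\qquad\text{for all }\phi\in W^{1,p}_0(\Omega)\cap L^\infty(\Omega).
\end{equation}
\end{lemma}

\begin{proof}
The map $Y(s):=(1-e^{-ns})/n$ is a diffeomorphism of $[0,n]$ onto an interval $[0,L]$. Define $b$ on $[0,L]$ by $b(Y(s))=e^{-s}H_n(s)$. As $b(L)=0$, we can extend $b$ to a nonnegative function in $C_c(\R)$ vanishing on $[L,\infty)$. Its primitive $B(t):=\int_0^tb$ is bounded, nondecreasing, and constant on $[L,\infty)$. Consider
\[
J(y):=\frac1p\into|\nabla y|^p-\into B(y)f,\qquad y\in W^{1,p}_0(\Omega).
\]
The last integral is bounded and, by dominated convergence, continuous under a.e.\ convergence. So $J$ has a minimizer $y$ by the direct method. Replacing $y$ with $\min\{y^+,L\}$ does not increase $J$, and we may assume $0\le y\le L$. Since $b$ is bounded, we can differentiate $J$ in bounded directions, which gives
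\[
\into|\nabla y|^{p-2}\nabla y\cdot\nabla\phi=\into b(y)f\phi
\qquad\text{for all }\phi\in W^{1,p}_0(\Omega)\cap L^\infty(\Omega).
\]
Let $v_n:=Y^{-1}(y)$. Then $b(y)f=w_nF_n$ and $\nabla y=e^{-nv_n}\nabla v_n$. As $n(p-1)=1$, we have $|\nabla y|^{p-2}\nabla y=w_nz_n$, and \eqref{EL} follows.
\end{proof}

\section{Assumptions and existence theorem for $p=1$}\label{sec:main}

We assume that
\begin{equation}\label{hg}
g:[0,\infty)\to(0,\infty)\ \text{ is continuous},\qquad\liminf_{s\to\infty}g(s)>0,
\end{equation}
so that $\inf g>0$. On $h$ we require that
\begin{equation}\label{hh}
h:[0,\infty)\to[0,\infty]\ \text{ is continuous, and bounded on $[\delta,\infty)$ for every }\delta>0,
\end{equation}
and that, for some $c_1,s_1>0$ and $0\le\gamma\le1$,
\begin{equation}\label{hzero}
h(s)\le c_1s^{-\gamma}\qquad\text{for }0<s\le s_1 .
\end{equation}
The datum satisfies
\begin{equation}\label{hf}
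0\le f\in L^1(\Omega),\qquad\text{with $f>0$ a.e.\ if }h(0)=\infty .
\end{equation}
The notion of solution is that of \cite[Definition 4.1]{BOP}.

\begin{defin}\label{def:sol}
A function $0\le u\in BV(\Omega)$ solves \eqref{pb} if $D^ju=0$, $g(u^*)\in L^1_{\rm loc}(\Omega,|Du|)$, $h(u)f\in L^1_{\rm loc}(\Omega)$, and there is $z\in\DM_{\rm loc}(\Omega)$ with $|z|\le1$ a.e.\ such that
\begin{align}
&-\diver z+g(u^*)|Du|=h(u)f&&\text{in }\mathcal D'(\Omega),\label{s1}\\
&(z,DT_k(u))=|DT_k(u)|&&\text{as measures in $\Omega$, for every }k>0,\label{s2}\\
&u=0&&\Hd\text{-a.e.\ on }\partial\Omega.\label{s3}
\end{align}
\end{defin}

\begin{theorem}\label{main}
Under assumptions \eqref{hg}--\eqref{hf}, problem \eqref{pb} has a solution in the sense of Definition \ref{def:sol}. Moreover, $h(u)f\in L^1(\Omega)$, $g(u^*)\in L^1(\Omega,|Du|)$ and $z\in\DM(\Omega)$.
\end{theorem}

\begin{remark}
This contains \cite[Theorem 4.4]{BOP}, where one also assumes that $g$ is bounded, $h(0)\neq0$ and $f>0$. We do not address two other results of \cite{BOP}: the one for general Leray--Lions operators with $p>1$, which we do not need, and the variant in which $h(0)=\infty$ and $f$ may vanish.
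\end{remark}

\subsection{Approximate solutions and compactness}

Let
\[
\Gamma(s):=\int_0^sg(\sigma)\,d\sigma,\qquad H:=h\circ\Gamma^{-1}.
\]
By \eqref{hg}, $\Gamma$ is a $C^1$ diffeomorphism of $[0,\infty)$ with Lipschitz inverse. The function $H$ satisfies \eqref{hh}, and $H(0)=h(0)$. Since $1-e^{-\Gamma(t)}\le C\min\{1,t\}$, assumptions \eqref{hh} and \eqref{hzero} give
\begin{equation}\label{M}
M:=\sup_{s>0}\,(1-e^{-s})H(s)<\infty .
\end{equation}

From now on $p=1+\frac1n$, and $v_n,w_n,z_n,F_n$ are given by Lemma \ref{lem:approx} with
\[
H_n(s):=\min\{H(s),\,n-s\},\qquad0\le s\le n .
\]
For $\varphi\in C^1(\R^N)$, the choice $\phi=(e^{v_n}-1)\varphi$ in \eqref{EL} yields
\begin{equation}\label{id}
\into|\nabla v_n|^p\varphi+\into(1-w_n)z_n\cdot\nabla\varphi=\into(1-w_n)F_n\,\varphi .
\end{equation}
By \eqref{M}, $0\le(1-w_n)F_n\le Mf$. Taking $\varphi=1$, we obtain
\begin{equation}\label{est}
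\into|z_n|^{n+1}=\into|\nabla v_n|^p=\into(1-w_n)F_n\le M\|f\|_{L^1(\Omega)} .
\end{equation}
By Young's inequality $t\le t^p+\frac1n$ for $t\ge0$, and so
\begin{equation}\label{young}
\|v_n\|_{BV}=\into|\nabla v_n|\le\into(1-w_n)F_n+\frac{|\Omega|}{n}.
\end{equation}

\begin{lemma}\label{lem:comp}
There are $0\le v\in BV(\Omega)$ and a field $z$ with $|z|\le1$ a.e.\ such that, along a subsequence, $v_n\to v$ in $L^1(\Omega)$ and a.e., and $z_n\rightharpoonup z$ weakly in $L^2(\Omega)^N$.
\end{lemma}

\begin{proof}
By \eqref{est} and \eqref{young}, $v_n$ is bounded in $BV(\Omega)$ and $\limsup_n\|z_n\|_{L^{n+1}(\Omega)}\le1$. In particular $z_n$ is bounded in $L^2(\Omega)^N$, and the convergences follow. For every measurable $E\subset\Omega$,
\[
\int_E|z|\le\liminf_n\int_E|z_n|\le\liminf_n\|z_n\|_{L^{n+1}(\Omega)}|E|^{\frac n{n+1}}\le|E| .
\]
Hence $|z|\le1$ a.e.
\end{proof}

We set $w:=e^{-v}$ and $F:=H(v)f$; by \eqref{hf}, the product $\infty\cdot0$ does not occur. The continuity of $H$ gives $F_n\to F$ a.e., with values in $[0,\infty]$. Also, for every bounded continuous function $\theta$ on $[0,\infty)$,
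\begin{equation}\label{weak}
\theta(v_n)z_n\rightharpoonup\theta(v)z\quad\text{weakly in }L^1(\Omega)^N,
\end{equation}
because $\theta(v_n)\to\theta(v)$ strongly in $L^2(\Omega)$.

\subsection{Passage to the limit}

We now verify the assumptions of Proposition \ref{criterion}.

\begin{lemma}\label{lem:law}
We have $F\in L^1(\Omega)$, and \eqref{law} holds.
\end{lemma}

\begin{proof}
Let $\varphi\ge0$ be Lipschitz and vanish on $\partial\Omega$. By \eqref{EL}, \eqref{weak} and Fatou's lemma,
\begin{equation}\label{fatou}
\into wF\varphi\le\into wz\cdot\nabla\varphi .
\end{equation}
For $\varphi=\min\{1,j\dist(\cdot,\partial\Omega)\}$ the right-hand side is at most $j\,|\{x\in\Omega:\dist(x,\partial\Omega)<1/j\}|$. This is bounded in $j$ because $\partial\Omega$ is Lipschitz. Hence $wF\in L^1(\Omega)$. Since $F\le e\,wF$ on $\{v\le1\}$ and $F\le f\sup_{[1,\infty)}H$ elsewhere, we get $F\in L^1(\Omega)$.

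If $H(0)<\infty$, then $H$ is bounded, and dominated convergence gives equality in \eqref{fatou}.

If $H(0)=\infty$, then $v>0$ a.e., since $f>0$ and $F<\infty$ a.e. For $\delta>0$ let $S_\delta(s):=0$ on $[0,\delta]$ and $S_\delta(s):=1-\delta/s$ for $s>\delta$. Take $\phi=S_\delta(v_n)\varphi$ in \eqref{EL} and drop the nonnegative term containing $S_\delta'$:
\[
\into S_\delta(v_n)w_nz_n\cdot\nabla\varphi\le\into S_\delta(v_n)w_nF_n\,\varphi .
\]
As $S_\delta(v_n)F_n\le f\sup_{[\delta,\infty)}H$, we may let $n\to\infty$ by \eqref{weak} and dominated convergence. We then let $\delta\to0$. Since $S_\delta(v)\uparrow1$ a.e., we obtain the inequality opposite to \eqref{fatou}.

In both cases equality holds in \eqref{fatou}, and this proves \eqref{law}.
\end{proof}

\begin{lemma}\label{lem:energy}
Inequality \eqref{energy} holds, and $z\in\DM(\Omega)$.
\end{lemma}

\begin{proof}
The functions $(1-w_n)F_n$ are dominated by $Mf$ and converge a.e.\ to $(1-w)F$. So \eqref{energy} follows from \eqref{young} by lower semicontinuity. Next, \eqref{id}, \eqref{est} and \eqref{weak} give
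\[
\Big|\into(1-w)z\cdot\nabla\varphi\Big|\le2M\|f\|_{L^1(\Omega)}\|\varphi\|_{L^\infty(\Omega)}
\qquad\text{for all }\varphi\in C^1_c(\Omega).
\]
Thus $\diver((1-w)z)$ is a finite measure. By Lemma \ref{lem:law} so is $\diver(wz)$, and hence so is their sum $\diver z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemmas \ref{lem:comp}, \ref{lem:law} and \ref{lem:energy}, Proposition \ref{criterion} applies to $v$, $z$ and $F$. Let $u:=\Gamma^{-1}(v)$, so that $h(u)f=F\in L^1(\Omega)$. The function $\Gamma^{-1}$ is Lipschitz, vanishes at $0$ and has derivative $1/(g\circ\Gamma^{-1})$. Hence $u\in BV(\Omega)$, $D^ju=0$, \eqref{s3} holds, and $g(u^*)|Du|=|Dv|$ by \eqref{cr}. The equation $-\diver z+|Dv|=F$ is therefore \eqref{s1}. Finally, \eqref{s2} is \eqref{beta} with $\beta=T_k\circ\Gamma^{-1}$.
\end{proof}

\section{Two extensions}\label{sec:ext}

\subsection{Stronger singularities at the origin}

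Assumption \eqref{hzero} entered only through \eqref{M}, and a truncation removes it. This gives an existence result of the kind reported in \cite{MOP}; we claim no novelty for the statement.

\begin{theorem}\label{strong}
Let $g:[0,\infty)\to(0,\infty]$ be continuous, finite on $(0,\infty)$ and integrable near $0$, with $\liminf_{s\to\infty}g(s)>0$. Assume \eqref{hh} and \eqref{hf}. Then the conclusions of Theorem \ref{main} hold.
\end{theorem}

\begin{proof}
Define $\Gamma$, $H$ and $v_n$ as before; $H$ still satisfies \eqref{hh}. For $\delta>0$ and $\varphi\in C^1(\R^N)$, take $\phi=(e^{(v_n-\delta)^+}-1)\varphi$ in \eqref{EL}. With $\theta_\delta(s):=(e^{-\delta}-e^{-s})^+$ we get
\begin{equation}\label{iddelta}
e^{-\delta}\into|\nabla(v_n-\delta)^+|^p\varphi+\into\theta_\delta(v_n)z_n\cdot\nabla\varphi=\into\theta_\delta(v_n)F_n\,\varphi ,
\end{equation}
where $\theta_\delta(v_n)F_n\le f\sup_{[\delta,\infty)}H$. The choice $\varphi=1$ shows that $(v_n-\delta)^+$ is bounded in $BV(\Omega)$ for each $\delta$. As $|v_n-(v_n-\delta)^+|\le\delta$, the sequence $v_n$ is precompact in $L^1(\Omega)$. Since $H_n\le n$, the equalities in \eqref{est} give $\|z_n\|_{L^{n+1}(\Omega)}\le(n\|f\|_{L^1(\Omega)})^{1/(n+1)}$, whose upper limit is at most $1$. We thus obtain $v\in L^1(\Omega)$ and $z$ as in Lemma \ref{lem:comp}. The proof of Lemma \ref{lem:law} applies unchanged.

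Arguing as in Lemma \ref{lem:energy}, with \eqref{iddelta} in place of \eqref{id}, we find
\[
e^{-\delta}\|(v-\delta)^+\|_{BV}\le\into(1-w)F,
\qquad
\Big|\into\theta_\delta(v)z\cdot\nabla\varphi\Big|\le2\|F\|_{L^1(\Omega)}\|\varphi\|_{L^\infty(\Omega)}
\]
for $\varphi\in C^1_c(\Omega)$. Letting $\delta\to0$ gives $v\in BV(\Omega)$, \eqref{energy} and $z\in\DM(\Omega)$. So Proposition \ref{criterion} applies, and we conclude as for Theorem \ref{main}. Indeed, $\Gamma^{-1}$ is still Lipschitz, and the value $g(0)$ plays no role because $|Du|$ and $|Dv|$ do not charge $\{v^*=0\}$.
\end{proof}

\subsection{A function $g$ with zeros}

It is noted in \cite[Remark 4.8]{BOP} that the positivity of $g$ can be replaced by the strict monotonicity of $\Gamma$. Our argument covers this case as well.

\begin{theorem}
Let $g:[0,\infty)\to[0,\infty)$ be continuous and bounded, with $\liminf_{s\to\infty}g(s)>0$, and let $\Gamma$ be strictly increasing. Assume \eqref{hh} and \eqref{hf}. Then the conclusions of Theorem \ref{main} hold.
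\end{theorem}

\begin{proof}
The function $H=h\circ\Gamma^{-1}$ satisfies \eqref{hh}. Hence the previous proof provides $v$ and $z$ to which Proposition \ref{criterion} applies, with $F=H(v)f$. Let $u:=\Gamma^{-1}(v)$ and $k>0$. Choose piecewise affine nondecreasing functions $\beta_j$, with $\beta_j(0)=0$ and $\beta_j=k$ on $[\Gamma(k),\infty)$, converging uniformly to $T_k\circ\Gamma^{-1}$. By \eqref{beta} and \eqref{green},
\[
\into|D\beta_j(v)|=-\into\beta_j(v)^*\diver z\le k\,|\diver z|(\Omega).
\]
So $T_k(u)\in BV(\Omega)$. By uniform convergence, $(z,D\beta_j(v))\to(z,DT_k(u))$ in $\mathcal D'(\Omega)$. Then \eqref{beta} and lower semicontinuity give $|DT_k(u)|\le(z,DT_k(u))$, which together with \eqref{bound} is \eqref{s2}.

For large $k$, $u-T_k(u)$ is a Lipschitz function of $v$, so $u\in BV(\Omega)$. Finally, $v=\Gamma(u)$ with $\Gamma$ Lipschitz and injective. Hence \eqref{s3} holds, and \eqref{cr} gives $D^ju=0$ and $g(u^*)|Du|=|Dv|$, which yields \eqref{s1}.
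\end{proof}

\end{document}
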